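\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\E}{E}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ze}{\zeta}
\newcommand{\Th}{\Theta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\allowdisplaybreaks

\title{\bf Tests for principal eigenvectors\\ down to the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

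\begin{document}
\maketitle

\begin{abstract}
We derive the asymptotic distribution of the inner product between the $k$th principal eigenvectors of two independent samples, and use it to test whether the population eigenvectors agree. Fan, Li, Xia and Zheng solved this problem for strong factors and dimension proportional to the sample size. We replace their conditions on the spectrum and the dimension by a single Lyapunov-type condition. It covers strong factors, weak factors, and bounded spikes down to the critical window of the phase transition, in any dimension and with any number of factors. The condition holds if and only if the sample eigenvalue separates from the rest of the sample spectrum. As a result, a screened version of the test controls its asymptotic size uniformly over all covariance matrices. For Gaussian data away from the transition, the detection rate of the test is optimal.
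\end{abstract}

\section{Introduction}

Large panels of economic and financial data are commonly described by a factor model
\[
y_t=Bf_t+\varepsilon_t\in\mathbb R^N,\qquad t=1,\ldots,T,
\]
and the model is commonly fitted by principal component analysis. The leading eigenvalues of the covariance matrix of $y_t$ measure the strength of the factors, and the leading eigenvectors give their directions. If a direction changes from one period to the next, a dimension reduction learned in the first period no longer applies in the second.

Let $\Sigma^{(1)}$ and $\Sigma^{(2)}$ be the covariance matrices of two periods of lengths $T_1$ and $T_2$, and let $v_k^{(i)}$ be the $k$th eigenvector of $\Sigma^{(i)}$. The problem is to test
\[
H_0^{(k)}:\ |\langle v_k^{(1)},v_k^{(2)}\rangle|=1\qquad\text{vs}\qquad H_a^{(k)}:\ |\langle v_k^{(1)},v_k^{(2)}\rangle|<1 .
\]

\citet[Theorem 6]{FLXZ} found the null distribution of a bias-corrected inner product of the sample eigenvectors. They assume that a fixed number $r$ of eigenvalues are of order $N$ and well separated, that the others are bounded and have a limiting distribution, and that $N/T_i$ has a positive finite limit. Their Remark 1 leaves weak factors open.\footnote{We refer to the arXiv version. The journal version is formulated for divergent spikes, according to its abstract and the account in \cite{XWF}.} \cite{XWF} treat heavy-tailed elliptical data, again with strong factors. Related limit theorems and tests for spectral projectors are given by \cite{KL}, \cite{SF} and \cite{JW}. These works do not cover bounded spikes with $N\asymp T$. There the sample eigenvector is inconsistent, but it remains informative above the phase transition of \cite{BBP}; see \cite{Paul}.

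In this paper, we treat the whole range above the transition. Let $\lam_1\ge\lam_2\ge\cdots$ be the eigenvalues of a population, and put $d_j=\lam_j/(\lam_k-\lam_j)$. Our only condition on the spectrum and the dimension is
\begin{equation}\label{eq:cond}
T+\sum_{j\ne k}|d_j|^3=o\Big(\Big(T-\sum_{j\ne k}d_j^2\Big)_+^{3/2}\Big).
\end{equation}
We prove the following.
\begin{enumerate}[(i)]
\item Under \eqref{eq:cond}, a rescaled inner product has an explicit null distribution, which can be estimated without knowing the number of factors (Theorem \ref{thm:two}). Theorem 6 of \cite{FLXZ} is a special case.
\item Condition \eqref{eq:cond} is necessary and sufficient for an observable measure of separation of the $k$th sample eigenvalue to diverge (Theorem \ref{thm:sharp}). This yields a test whose size is controlled with no condition on the spectrum or the dimension (Theorem \ref{thm:unif}).
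\item Under \eqref{eq:cond}, the test is consistent against every fixed angle. Away from the transition, no test has a better detection rate for Gaussian data (Theorem \ref{thm:power}).
\end{enumerate}

The closest results for bounded spikes are those of \cite{BDWW} and \cite{PZHB}; see also \cite{YZ}. Our results differ from the first two in three ways. First, these papers project a sample eigenvector on fixed directions, whereas here both vectors are random and the two noise covariances are unknown and unrelated. Second, they take $N\asymp T$ and a fixed number of spikes. Third, \cite{BDWW} approach the transition but require equal non-spiked eigenvalues and moments of all orders, while \cite{PZHB} allow a general bulk but keep distinct spikes apart and away from the transition. On the other hand, both allow multiple spikes and data whose independent coordinates are not the principal component scores. We do not, and we do not cover the elliptical models of \cite{XWF}.

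The main step of the proof adds the principal components to the Gram matrix one at a time, while moving the spectral parameter so that the resolvent is nearly a martingale. The moving barrier is due to \cite{BSS} and was applied to random matrices by \cite{SV} and \cite{CT}. Similar martingales appear in \cite{CM} and in the method of characteristics \citep{AH}. Our contribution to the method is to follow the resolvent, its square and the trace of its cube precisely enough to reach the critical window and to identify the fluctuations.

Section \ref{sec:set} gives the assumptions. Sections \ref{sec:one} and \ref{sec:two} contain the one-sample and two-sample results, and Section \ref{sec:con} concludes. All proofs are in the supplementary material that follows.

\textit{Notation}: $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the spectral norm and $\|\cdot\|_F$ the Frobenius norm. We write $X\sim_pY$ if $X=(1+o_p(1))Y$, and ``w.h.p.'' for ``with probability tending to one''. For a sequence of laws $\cL$, $X\simeq\cL$ means that the Kolmogorov distance between the law of $X$ and $\cL$ tends to zero.

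\section{Setting and Assumptions}\label{sec:set}

The index $k$ is fixed and $T\to\infty$. The dimension $N$ and the covariance matrix $\Sigma=\sum_j\lam_jv_jv_j^\top$, with $\lam_1\ge\cdots\ge\lam_N\ge0$, may depend on $T$ in any way. The rank of $\Sigma$ is at least $\max(k,2)$. For $j\neq k$ put
\[
\theta_j=\frac{\lam_j}{\lam_k},\qquad d_j=\frac{\theta_j}{1-\theta_j},\qquad \om_j=d_j(1+d_j)=\frac{d_j^2}{\theta_j}=\frac{\lam_j\lam_k}{(\lam_k-\lam_j)^2}.
\]
Indices with $\lam_j=0$ are omitted throughout. Define
\begin{gather}
U=T-\sum_{j\ne k}d_j^2,\qquad V=T+\sum_{j\ne k}|d_j|^3,\qquad L=\sum_{j>k}d_j\om_j,\qquad \eta=\frac V{U^{3/2}},\label{eq:UV}\\
\Th=\frac1U\sum_{j\ne k}\om_jv_jv_j^\top,\qquad \tau^2=\frac{4L^2}{U^3},\qquad \si^2=\frac1{U^2}\sum_{j\ne k}\om_j^2+\frac{2L^2}{U^3}.\label{eq:sigma}
\end{gather}
We set $\eta=\infty$ if $\lam_k$ is multiple or $U\le0$.

\medskip\noindent{\bf Assumption A:} $\eta\to0$.

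\begin{rmk}
This is condition \eqref{eq:cond}. It implies $\si\to0$, because $\si^2\le4\eta^{4/3}+2\eta^2$. Here are three examples.
\begin{enumerate}[(i)]
\item Let $N\asymp T$, let finitely many eigenvalues including $\lam_k$ diverge at arbitrary rates, and let the rest be bounded. Assumption A holds if and only if $\min_{j\ne k}|\lam_j/\lam_k-1|\gg T^{-1/2}$, and then $U/T\to1$.
\item Let $N\asymp T$, $k=1$ and $\Sigma=I+\vartheta vv^\top$. Assumption A holds if and only if $T^{1/3}(\vartheta-\sqrt{N/T})\to\infty$, that is, if and only if the spike lies above the critical window.
\item In the model $\Sigma=I+\vartheta vv^\top$ with $N=T^3$ and $\vartheta=T^{3/2}$, Assumption A holds, although Theorem \ref{thm:one} shows that the sample eigenvector is asymptotically orthogonal to $v$.
\end{enumerate}
\end{rmk}

\noindent{\bf Assumption B:} $y_t=\sum_j\sqrt{\lam_j}\,z_{jt}v_j$, where the scores $z_{jt}$ are independent, with mean zero, variance one and uniformly bounded fourth moments.

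\medskip\noindent{\bf Assumption C:} At least one of the following holds.
\begin{enumerate}[(i)]
\item $U/T\to1$.
\item $\liminf U/T>0$ and the variables $z_{jt}^4$ are uniformly integrable.
\item $\sup\E|z_{jt}|^{4+c_0}<\infty$ for some $c_0>0$.
\end{enumerate}

\begin{rmk}
Assumption B is that of \cite{FLXZ}, without identical distributions. Gaussian data satisfy B and C for every $\Sigma$. For the strong and weak factors of example (i), C(i) holds, so no further moments are needed.
\end{rmk}

\section{One-sample Asymptotics}\label{sec:one}

Let $Y=(y_1,\ldots,y_T)$, and let $\wh\lam_j$ and $\wh v_j$ be the ordered eigenvalues and the eigenvectors of $YY^\top/T$. Put $\wh\lam_j=0$ for $j>N$. Let $\wh R$ be the Moore--Penrose inverse of the $T\times T$ matrix $\wh\lam_kI-Y^\top Y/T$. Its nonzero eigenvalues are $(\wh\lam_k-\wh\lam_j)^{-1}$ for $j\le T$, $j\ne k$. Define
\[
\wh a^2=\wh\lam_k\frac{\tr\wh R^2}{\tr\wh R},\qquad
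\wh n=\frac{\tr\wh R^2}{\|\wh R\|^2},\qquad
\wh A=\frac{\wh R^2}{\tr\wh R^2}-\frac{\wh R}{\tr\wh R},\qquad
\wh H=\frac{Y\wh R}{(T\tr\wh R)^{1/2}} .
\]
All four are set to zero if $\wh\lam_k$ is multiple or $\tr\wh R\le0$. The quantity $1/\wh a^2$ is a plug-in estimator of $\langle\wh v_k,v_k\rangle^2$, of the kind used by \cite{Nad} and \cite{PZHB}.

For a positive semidefinite matrix $\Th$ and $\tau\ge0$, let $\cL(\Th,\tau^2)$ be the law of
\[
g^\top\Th g-\tr\Th+\tau g_0,\qquad (g_0,g)\ \text{standard normal}.
\]
With $\Th$ and $\tau$ as in \eqref{eq:sigma}, its variance is $2\si^2$.

\begin{thm}\label{thm:one}
Under Assumptions A--C, $\wh a^2\sim_p1+\tr\Th$ and
\[
1-\wh a^2\langle\wh v_k,v_k\rangle^2\ \simeq\ \cL(\Th,\tau^2).
\]
\end{thm}

The statistic $\wh n$ is large when the gap around $\wh\lam_k$ is wide enough that no single neighbour dominates $\sum_{j\ne k}(\wh\lam_k-\wh\lam_j)^{-2}$. Assumption A describes exactly when this happens.

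\begin{thm}\label{thm:sharp}
Let Assumptions B and C(iii) hold.
\begin{enumerate}[(a)]
\item If $\eta\to0$, then $\wh n\ge\eta^{-2/3}/10$ w.h.p.
\item If $\liminf\eta>0$, then $\wh n=O_p(1)$.
\end{enumerate}
\end{thm}

\section{Two-sample Tests}\label{sec:two}

We now have two independent samples of dimension $N$, and $T_{\min}=\min(T_1,T_2)\to\infty$. An index $i=1,2$ on a quantity defined above refers to sample $i$. No relation among $N$, $T_1$ and $T_2$ is assumed. Put $\bar\si=\si_1+\si_2$.

\subsection{Testing equality of principal eigenvectors}

The test statistic and its calibration matrix are
\[
D_k=2-2\,\wh a_1\wh a_2\,|\langle\wh v_k^{(1)},\wh v_k^{(2)}\rangle|,\qquad
\wh M=\begin{pmatrix}\wh A_1&-\wh H_1^\top\wh H_2\\-\wh H_2^\top\wh H_1&\wh A_2\end{pmatrix}.
\]
A multiplicative correction of the inner product was used for strongly spiked models by \cite{IYA}. For $\alpha\in(0,1)$, let $\wh c_\alpha$ be the $(1-\alpha)$-quantile of $g^\top\wh Mg$ given the data, where $g$ is an independent standard normal vector.

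\begin{thm}\label{thm:two}
Let both samples satisfy Assumptions A--C. Under $H_0^{(k)}$,
\[
D_k\ \simeq\ \cL(\Th_1+\Th_2,\ \tau_1^2+\tau_2^2).
\]
The conditional law of $g^\top\wh Mg$ is at Kolmogorov distance $o_p(1)$ from the same law. Consequently $P(D_k>\wh c_\alpha)\to\alpha$.
\end{thm}

\begin{rmk}
Consider the setting of \cite{FLXZ}, with $r$ strong factors and $N/T_i\to\rho_i$. Then $N\tau_i\to0$, and $N\Th_i$ equals $\rho_i\sum_{j\le r,j\ne k}\om_j^{(i)}v_j^{(i)}v_j^{(i)\top}$ up to $o(1)$ in Frobenius norm. In each sample,
\[
T(\wh a^2-1)=\sum_{j\le r,\,j\ne k}\om_j+\sum_{j>r}\wh\lam_j/\wh\lam_k+o_p(1).
\]
Hence their statistic $T_{vk}$ equals $ND_k+\sum_i\rho_i\sum_{j\le r,j\ne k}\om_j^{(i)}+o_p(1)$, and Theorem \ref{thm:two} gives the limit in their Theorem 6.
\end{rmk}

\begin{rmk}
The form of the limit changes for weak factors. Let $N\asymp T_1\asymp T_2$, with $r\ge2$ well separated eigenvalues of order $N^\beta$ and all others of order one. The other factors contribute order $N^{-2}$ to $\si_i^2$, and the bulk contributes order $N^{-1-2\beta}$. So the standardized law is a centered weighted sum of $\chi^2$ variables for $\beta>1/2$, a normal law for $0<\beta<1/2$, and a convolution of the two for $\beta=1/2$. The term $\tau^2$ matters only when $U/T$ does not tend to one.
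\end{rmk}

\subsection{Size without conditions on the spectrum}

Choose any threshold $m=m(T_{\min})\to\infty$, for example $m=\log T_{\min}$. The \emph{screened test} rejects if $D_k>\wh c_\alpha$ and $\min(\wh n_1,\wh n_2)>m$.

\begin{thm}\label{thm:unif}
Fix $c_0,C_0>0$. Then
\[
\limsup_{T_{\min}\to\infty}\ \sup\ P(\text{the screened test rejects})\le\alpha .
\]
The supremum is over all $N$, all pairs $(\Sigma^{(1)},\Sigma^{(2)})$ satisfying $H_0^{(k)}$, and all scores satisfying Assumption B with $\E|z_{jt}|^{4+c_0}\le C_0$. If $m\max_i\eta_i^{2/3}\to0$, the screened and unscreened tests agree w.h.p., under the null and under the alternative.
\end{thm}

\subsection{Power}

Let $\Delta_k=2-2|\langle v_k^{(1)},v_k^{(2)}\rangle|$, the squared distance between the eigenvectors up to sign.

\begin{thm}\label{thm:power}
\begin{enumerate}[(a)]
\item If both samples satisfy Assumptions A--C, then
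\[
D_k=\Delta_k+O_p\big(\bar\si+\sqrt{\Delta_k\bar\si}\big)\quad\text{and}\quad\wh c_\alpha=O_p(\bar\si).
\]
Hence $P(D_k>\wh c_\alpha)\to1$ whenever $\Delta_k/\bar\si\to\infty$.
\item Let the data be Gaussian. Take any null pair satisfying Assumption A and $\liminf U_i/T_i>0$, $i=1,2$, and let $0<\rho=o(\bar\si)$. There is a finite family of alternatives, each satisfying these two conditions and $\Delta_k=(1+o(1))\rho$, over which the average power of any test exceeds its rejection probability at the null pair by at most $o(1)$.
\end{enumerate}
\end{thm}

\begin{rmk}
Some loss of power below the transition is unavoidable. Let the data be Gaussian, $k=1$, $N/T_1\to\rho_1\in(0,\infty)$ and $\Sigma^{(1)}=I+\vartheta vv^\top$, with $v$ uniform on the sphere and fixed $\vartheta<\sqrt{\rho_1}$. \cite{OMH} show that this model and $\Sigma^{(1)}=I$ are mutually contiguous. The latter is a limit of null models. So no test with the uniform size property of Theorem \ref{thm:unif} has average power tending to one there.
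\end{rmk}

\section{Conclusion}\label{sec:con}

One statistic and one calibration test the equality of principal eigenvectors whenever the corresponding sample eigenvalues separate from their spectra, and the data reveal whether they do. We have not determined the optimal detection rate when $U/T\to0$. The results are asymptotic, keep $k$ fixed and rely on independent scores. We have not studied finite-sample performance numerically.

\newpage
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section*{S1. Notation and tools}

Let $\ze_j=(z_{j1},\ldots,z_{jT})^\top$. The letters $c,C$ denote positive constants, $\|\cdot\|_p$ is the $L^p$ norm of a random variable, and $\diag F$ is the diagonal part of a square matrix $F$. We also use the Hilbert norm $\|F\|_\star=(\|F\|_F^2+(\tr F)^2)^{1/2}$, which is at most $\sqrt2$ times the trace norm. We pass to subsequences freely when proving convergence. Matrices that are defined only w.h.p. are set to zero elsewhere.

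Let $\ze$ be one of the $\ze_j$ and put $\Xi=\ze\ze^\top-I$. For deterministic matrices $F,F'$ and any random variable $\chi$,
\begin{equation}\label{eq:mom}
\begin{gathered}
\|\ze^\top F\ze-\tr F\|_2\le C\|F\|_F,\qquad \E|F\ze|^4\le C\|F\|_F^4,\\
\E\|F\Xi F'\|_F^2\le C\|F\|_F^2\|F'\|_F^2,\qquad \|\E(\chi\Xi)\|_F\le C\|\chi\|_2 .
\end{gathered}
\end{equation}
The first bound follows by expanding the square. It implies the second and third, and the fourth is its dual. Also $\|\ze_i^\top F\ze_j\|_2=\|F\|_F$ for $i\ne j$. We apply these bounds conditionally without further comment.

Put $\varphi(x)=\sup\E z_{jt}^4\mathbf 1(z_{jt}^2>x)$. For $\|F\|_F\le2$ and $y\ge1$,
\begin{equation}\label{eq:tail}
P(|\ze^\top F\ze-\tr F|>y)\le C\big(y^{-3}+y^{-2}\varphi(\sqrt y)\big).
\end{equation}
Indeed, the off-diagonal part has bounded fourth moment by Burkholder's inequality. In the diagonal part, split $z_{jt}^2$ at $\sqrt y$ and center both pieces. The bounded pieces sum to a variable with fourth moment at most $Cy$, and the others sum to a variable with variance at most $4\varphi(\sqrt y)$.

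For a resolvent $R=(\mu I-G)^{-1}$ of a symmetric matrix $G$, define
\begin{equation}\label{eq:A}
A(R)=\frac{\tr R}{\tr R^2}R^2-R=RGR-\frac{\tr(RGR)}{\tr R^2}R^2 .
\end{equation}
Thus $A(R)$ is the only matrix of trace zero that differs from $RGR$ by a multiple of $R^2$.

\section*{S2. Some preliminary results}

The first proposition treats components weaker than the tested one.

\begin{prop}\label{p:tail}
Let $\theta_1,\ldots,\theta_m\in(0,1)$. Define $d_j,\om_j,U,V,L,\eta,\si$ as in Section \ref{sec:set}, with all sums taken over $1\le j\le m$, and suppose that Assumptions A--C hold for these quantities. Put $G=\sum_j\theta_j\ze_j\ze_j^\top$. There is a function $\mu$ of $\ze_1,\ldots,\ze_m$, with $\mu>\|G\|$ w.h.p., such that $R=(\mu I-G)^{-1}$ and $A=A(R)$ satisfy the following.
\begin{enumerate}[(a)]
\item $\mu\sim_pT+\sum d_j$, \ $\tr R=1+o_p(U^{-1/2})$, \ $\tr R^2\sim_p1/U$, \ $\tr R^3\sim_pV/U^3$.
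\item $\|A\|_F\sim_p\si$ and $\|\diag A\|_F=o_p(\si)$.
\item For any deterministic vectors $c_j$ of a common dimension, $X=R\sum_j\sqrt{\theta_j}\,\ze_jc_j^\top$ satisfies
$\|UX^\top X-\sum\om_jc_jc_j^\top\|_\star=o_p(\sum\om_j|c_j|^2)$.
\item $\|A\|=O_p\big((\si\max_j\om_j/U)^{1/2}\big)+o_p(\si)$.
\end{enumerate}
\end{prop}

Now return to the model. All our statistics are scale invariant, so we take $\lam_k=T$ and write
\[
\xi=\ze_k,\qquad B=\sum_{j\ne k}\sqrt{\theta_j}\,v_j\ze_j^\top,\qquad G=B^\top B .
\]
Then $Y/\sqrt T=v_k\xi^\top+B$, and $K:=Y^\top Y/T=G+\xi\xi^\top$.

\begin{prop}\label{p:all}
Under Assumptions A--C, there are a function $\mu$ of $(\ze_j)_{j\ne k}$ and a deterministic orthogonal projector $P$ commuting with $\Th$, such that $R=(\mu I-G)^{-1}$, $A=A(R)$ and $H=BR$ satisfy the following.
\begin{enumerate}[(a)]
\item $\mu\sim_pU(1+\tr\Th)$, $\tr R=1+o_p(U^{-1/2})$ and $\tr R^2\sim_p1/U$. W.h.p., $\sqrt U\|R\|\le3\eta^{1/3}$ and exactly $k-1$ eigenvalues of $G$ exceed $\mu$.
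\item $\|Q^\top(HH^\top-\Th)Q\|_\star=o_p(\|\Th^{1/2}Q\|_F^2)$ for any matrix $Q$ independent of the sample.
\item $\|A\|_F\sim_p\si$, and each of the following is $o_p(\si)$:
\begin{gather*}
\|\diag A\|_F,\qquad\|\diag(H^\top PH)\|_F,\qquad\|P(HH^\top-\Th)P\|_F,\\
\|A-H^\top PH\|,\qquad\|(I-P)\Th\| .
\end{gather*}
\end{enumerate}
\end{prop}

\begin{prop}\label{p:exp}
Under Assumptions A--C, w.h.p. $\wh\lam_k$ is simple and $\wh v_k=\pm(v_k+h)/a$, where $h\perp v_k$ and $a^2=1+|h|^2$. Moreover:
\begin{enumerate}[(a)]
\item $\wh a^2\sim_p1+\tr\Th$, and $\wh n\ge\eta^{-2/3}/10$ w.h.p.
\item $a^2/\wh a^2=1+\xi^\top A\xi+o_p(\si)$ and $\|\wh A-A\|_F=o_p(\si)$.
\item Let $Q$ be independent of the sample and $s_Q=\|\Th^{1/2}Q\|_F$. Then $\|H^\top Q\|_F$ and $|Q^\top H\xi|$ are $O_p(s_Q)$, and
\[
|Q^\top(h-H\xi)|=o_p(s_Q),\qquad\|(\wh H-H)^\top Q\|_F=o_p(s_Q)+O_p(\si|Q^\top v_k|).
\]
\end{enumerate}
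\end{prop}

\begin{lem}\label{l:law}
Let $\xi$ have independent entries as in Assumption B. Let $(M,\cH)$ be random matrices independent of $\xi$, with $M$ symmetric of trace zero. Let $\Th\succeq0$ and $\tau$ be deterministic, with $s^2=\|\Th\|_F^2+\tau^2/2>0$. Suppose that $\|M\|_F\sim_ps$, that $\|\cH\cH^\top\|_F=O_p(s)$, and that
\[
\|\diag M\|_F+\|\diag(\cH^\top\cH)\|+\|M-\cH^\top\cH\|+\|\cH\cH^\top-\Th\|=o_p(s).
\]
Then $\xi^\top M\xi+o_p(s)\simeq\cL(\Th,\tau^2)$. If $\wh M$ is symmetric of trace zero and $\|\wh M-M\|_F=o_p(s)$, then the law of $g^\top\wh Mg$ given $\wh M$ is at Kolmogorov distance $o_p(1)$ from $\cL(\Th,\tau^2)$.
\end{lem}

\subsection*{A. Proof of Proposition \ref{p:tail}}

If $m=0$, take $\mu=T$. Otherwise let $U_j,V_j,L_j,G_j$ be defined using the first $j$ terms only, so that $V_j-U_j=L_j$. At step $j$ we drop the index from $\theta_j,d_j,\om_j,\ze_j,c_j$ and write
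\[
u=U_{j-1},\qquad b=d/\sqrt u,\qquad\ep=V^{1/3}/\sqrt u .
\]
Then $U_j=u(1-b^2)$ and $b\le\ep\le\eta^{1/3}$. For fixed $r>0$, comparison with an integral gives
\begin{equation}\label{eq:sums}
\sum_j\frac{d^2}{u^{1+r}}\le\frac1{rU^r},\qquad\sum_jb^2\ep^r\le\frac2r\eta^{r/3},\qquad\sum_jb^2\le\log\frac TU .
\end{equation}

\noindent\emph{Step 1: the process.} Start from $\mu_0=T$ and $R_0=I/T$. Call state $j$ \emph{regular} if
\begin{equation}\label{eq:reg}
U_j(\tr R_j-1)^2\le1,\qquad\Big|\frac1{\tr R_j^2}-U_j\Big|\le\eta^{1/3}U,\qquad|U_j^3\tr R_j^3-V_j|\le\eta^{1/6}V .
\end{equation}
State $0$ is regular. The process stops at $j^*$, the first irregular state, or $m$ if there is none.

In Steps 1--5, $R$ without an index denotes the rescaled matrix $\sqrt uR_{j-1}$. From a regular state $j-1$ define
\[
\de=\frac b{1-d(\tr R_{j-1}-1)},\qquad\mu_j=\mu_{j-1}+\sqrt u\,\de,\qquad S=(R^{-1}+\de I)^{-1},
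\]
and put $p_n=\tr R^n$, $s_n=\tr S^n$, $q_n=\ze^\top S^n\ze$. Let
\begin{gather*}
\cG=\{\de|q_1-s_1|\le1/4,\ \de|q_2-s_2|\le\ep\},\qquad\ga=\frac{\de\,\mathbf 1_\cG}{1-\de(q_1-p_1)},\\
R_+=S+\ga S\ze\ze^\top S,\qquad R_j=R_+/\sqrt u .
\end{gather*}
Regularity gives
\begin{equation}\label{eq:size}
\de=b+O(b^2),\qquad p_2=1+O(\ep),\qquad\|R\|\le2\ep,\qquad p_n\le C_n\ep^n\quad(n\ge3).
\end{equation}
The matrices $R$ and $S$ commute, and $R-S=\de RS$. Therefore
\begin{equation}\label{eq:shift}
0\preceq R^n-S^n\preceq n\de R^{n+1},\qquad0\preceq R^n-S^n-n\de S^{n+1}\preceq C_n\de^2R^{n+2}.
\end{equation}
On $\cG$ we have $\de|q_1-p_1|\le1/2$. So $0\le\ga\le2\de$, and every $R_j$ is positive definite.

On $\cG$ we also have $1/\ga=\sqrt u/\theta-q_1$. By the Sherman--Morrison formula, $R_j=(\mu_jI-G_j)^{-1}$ and $R_j\ze=(\ga/\theta)S\ze$ as long as all the events $\cG$ have occurred. By \eqref{eq:tail} and Chebyshev's inequality, the conditional probability of $\cG^c$ is at most $Cb^2\{\ep+\varphi((8\ep)^{-1/2})\}$. By \eqref{eq:sums}, these bounds sum to $o(1)$ in each case of Assumption C; in case (iii) use $\varphi(x)\le Cx^{-c_0/2}$. Hence w.h.p. all the events $\cG$ up to $j^*$ occur.

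\medskip\noindent\emph{Step 2: error terms.} In one-step formulas, expectations are conditional on the past. We use three symbols for scalar or matrix errors:
\begin{itemize}
\item $\cM(x)$ is a centered term with second moment at most $Cx^2$;
\item $\cR(x)$ is a term whose norm has mean at most $Cx$;
\item $\cN(x)$ is a term with second moment at most $C\ep x^2$, whose mean has norm at most $C\sqrt\ep\,bx$. It is of the form $\cM(\sqrt\ep\,x)+\cR(\sqrt\ep\,bx)$.
\end{itemize}
The matrix norm is $\|\cdot\|_F$, except in Step 5 where it is $\|\cdot\|_\star$. Suppose that a process has increments $\cM(x_j)+\cR(x_j')$ up to a stopping time, with $\sum x_j^2\le x^2$ and $\sum x'_j\le x$ for a deterministic $x$. By the inequalities of Doob and Markov, its maximal displacement is $O_p(x)$. All errors below are summed in this way.

We have $\|q_1-p_1\|_2\le C$, $\E(q_1-p_1)=O(b)$ and $P(\cG^c)\le Cb^2$. On $\cG$,
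\[
|\ga-\de|\le2\de^2|q_1-p_1|,\qquad\ga-\de=\de^2(q_1-p_1)+O\big(b^3(q_1-p_1)^2\big).
\]
Also $\|q_n-s_n\|_2\le C\ep^n$ for $n=2,3,4$. With $\chi=\ga^2q_2-b^2$, these facts give
\begin{equation}\label{eq:gamma}
\|\ga-\de\|_2\le Cb^2,\qquad|\E\ga-\de|\le Cb^3,\qquad\|\chi\|_2\le Cb^2\ep,\qquad|\chi|\le Cb\ep .
\end{equation}

\noindent\emph{Step 3: proof of (a).} The traces $p_n^+=\tr R_+^n$ are
\[
p_1^+=s_1+\ga q_2,\qquad p_2^+=s_2+2\ga q_3+\ga^2q_2^2,\qquad p_3^+=s_3+3\ga q_4+3\ga^2q_2q_3+\ga^3q_2^3 .
\]
By \eqref{eq:size}--\eqref{eq:gamma} and the Cauchy--Schwarz inequality,
\begin{align*}
\ga q_2&=\de s_2+(\ga-\de)s_2+\ga(q_2-s_2)=\de s_2+\cN(b),\\
\ga q_n&=\de s_n+\cM(b\ep^n)+\cR(b^2\ep^n)\qquad(n=3,4),\\
\ga^2q_2^2&=b^2p_2^2+2\de^2s_2(q_2-s_2)+\cR(b^3+b^2\ep^4),\\
\ga^2q_2q_3&=b^2q_3+\chi q_3=b^2p_3+\cM(b^2\ep^3)+\cR(b^2\ep^4),\\
\ga^3q_2^3&=b^3+\cR(b^3\ep+b^2\ep^5).
\end{align*}
The last line uses $|q_2^3-s_2^3|\le C(|q_2-s_2|+|q_2-s_2|^3)$ and $\ga|q_2-s_2|\le2\ep$. Together with \eqref{eq:shift}, this yields
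\begin{align}
p_1^+&=p_1+\cN(b),\label{eq:p1}\\
p_2^+&=p_2+b^2p_2^2+\cM(b\ep^3)+\cR(b^3+b^2\ep^3),\label{eq:p2}\\
p_3^+&=(1+3b^2)p_3+b^3+\cM(b\ep^4)+\cR(b^3\ep+b^2\ep^4).\label{eq:p3}
\end{align}
We now check the three conditions in \eqref{eq:reg}.

By \eqref{eq:p1}, the conditional mean of $U_j(\tr R_j-1)^2$ increases by at most $Cb^2\sqrt\ep$ in one step. Its expectation at $j^*$ is therefore $O(\eta^{1/6})$.

Put $e=p_2^+-p_2$. Since $p_2^+\ge s_2\ge1/2$, we have $|1/p_2^+-1/p_2+e/p_2^2|\le C\min(|e|,e^2)$. By \eqref{eq:p2}, the right side is $\cR(b^3+b^2\ep^3)$. So the increment of $1/\tr R_j^2-U_j$ is
\[
u(1/p_2^+-1/p_2+b^2)=\cM(Vd/u)+\cR(d^3/\sqrt u+Vd^2/u^{3/2}).
\]
By \eqref{eq:sums}, these increments sum to $O_p(V/\sqrt U)=O_p(\eta U)$.

Multiplying \eqref{eq:p3} by $u^{3/2}(1-b^2)^3$ shows that the increment of $U_j^3\tr R_j^3-V_j$ is $\cM(Vb\ep)+\cR(d^3\ep+Vb^2\ep)$. These increments sum to $O_p(\eta^{1/3}V)$.

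Thus state $j^*$ is regular w.h.p., which forces $j^*=m$. Take $\mu=\mu_m$. Since $\sqrt u\,\de=d(1+O(\eta^{1/3}))$, all of (a) follows.

\medskip\noindent\emph{Step 4: proof of (b).} Put $\nu=\|R^2\|_F\le C\ep^2$. We claim that
\begin{equation}\label{eq:mat}
\begin{aligned}
R_+-R&=bR\Xi R+\cN(b),\\
R_+^2-R^2&=b(R^2\Xi R+R\Xi R^2)+b^2R\Xi R+b^2R^2+\cN(b\nu+b^2).
\end{aligned}
\end{equation}
Start from the definition of $R_+$ and from
\[
R_+^2=S^2+\ga(S^2\ze\ze^\top S+S\ze\ze^\top S^2)+\ga^2q_2S\ze\ze^\top S .
\]
Replace $\ga$ by $\de$ and $\ga^2q_2$ by $b^2$. Up to transposition, the errors are $(\ga-\de)S\ze\ze^\top S$, $(\ga-\de)S^2\ze\ze^\top S$ and $\chi S\ze\ze^\top S$. By \eqref{eq:gamma} and the last bound in \eqref{eq:mom}, their means have norms $O(b^2\nu)$, $O(b^2\ep\nu)$ and $O(b^2\ep\nu)$. Write $q_2=s_2+(q_2-s_2)$ and use $\|q_2-s_2\|_2\le C\nu$ and $\|q_4\|_2\le C\nu^2$. The second moments are then
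\[
\E(\ga-\de)^2q_2^2\le Cb^2\ep^2,\qquad\E(\ga-\de)^2q_2q_4\le C\ep b^2\nu^2,\qquad\E\chi^2q_2^2\le C\ep^2(b^4+b^2\nu^2).
\]
In the remaining terms write $\ze\ze^\top=I+\Xi$. By \eqref{eq:shift}, the deterministic parts are $R$ and $(1+b^2)R^2$ up to $O(b^2\ep\nu)$. In the centered parts, replacing $S$ by $R$ and $\de$ by $b$ costs $\cM(b^2)$ and $\cM(b^2\nu+b^3)$ respectively. This proves \eqref{eq:mat}.

Let $\wt A_j=U_jR_j^2-R_j$, so that $\wt A_0=0$. Write $\wt A=\wt A_{j-1}=R^2-R/\sqrt u$ and
\[
F=b\wt A+\frac{\om}{2u}R,\qquad x=b\|\wt A\|_F+\frac\om u,\qquad\pi=\tr(\wt AR).
\]
We have $\wt A_j=(1-b^2)R_+^2-R_+/\sqrt u$ and $b^2+b/\sqrt u=\om/u$. Also $\|F\|_F$ and $b\nu$ are at most $Cx$. So \eqref{eq:mat} gives
\begin{equation}\label{eq:dA}
\wt A_j-\wt A=W+\cN(x),\qquad W=R\Xi F+F\Xi R .
\end{equation}
By \eqref{eq:mom} and $\|RF\|_F\le C\ep x$,
\begin{align*}
\tr(\wt AW)&=\cM(\ep x\|\wt A\|_F),\\
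\|W\|_F^2&=2|R\ze|^2|F\ze|^2+2(\ze^\top RF\ze)^2+\cR(\ep x^2)\\
&=2\|F\|_F^2+2(\tr RF)^2+\cM(x\|F\|)+\cR(\ep x^2).
\end{align*}
Here $\|F\|\le C\ep(\|\wt A\|_F+\om/u)$, and
\[
2\|F\|_F^2+2(\tr RF)^2=2b^2\|\wt A\|_F^2+\om^2/u^2+4b\pi\om/u+2b^2\pi^2+O(\ep x^2).
\]
Put $\Phi_j=U_j^2\|\wt A_j\|_F^2$ and $\Phi=U^2\si^2$, and stop also when $\Phi_j>2\Phi$. The factor $(1-b^2)^2$ in $U_j^2$ cancels the term $2b^2\|\wt A\|_F^2$ to first order. With $\Lambda=u^{3/2}\pi$ we get
\begin{equation}\label{eq:Phi}
\Phi_j-\Phi_{j-1}=\om^2+\frac{4d\om\Lambda}u+\frac{2d^2\Lambda^2}{u^2}+\cM(\sqrt{\ep\Phi}\,ux)+\cR(\sqrt\ep\,u^2x^2).
\end{equation}
Since $u^2x^2\le C(b^2\Phi+\om^2)$, the errors sum to $o_p(\Phi)$. We show that the two terms containing $\Lambda$, summed up to step $j$, give $2L_j^2/U_j+o(\Phi)$. There are two cases.

Suppose that $\sum d_j^2=o(T)$. Then $\sum b^2\to0$. As $|\pi|\le2\|\wt A\|_F$, the two terms are $O(b\om\sqrt\Phi+b^2\Phi)$, and their sum is $o(\Phi)$. Also $L^2/U\le\sum d_j^2\sum\om_j^2/U=o(\Phi)$.

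Suppose that $\sum d_j^2\ge cT$. Then $V=U+L\le CL$, and regularity gives
\[
\Lambda=u^3\tr R_{j-1}^3-u^2\tr R_{j-1}^2=L_{j-1}+O(\eta^{1/6}L).
\]
By \eqref{eq:sums}, replacing $\Lambda$ by $L_{j-1}$ changes the sum by $o(L^2/U)$. The claim now follows from $U_j/u=1-b^2$ and the identity
\[
\frac{2L_j^2}{U_j}-\frac{2L_{j-1}^2}{u}=\frac{4d\om L_{j-1}}{U_j}+\frac{2d^2L_{j-1}^2}{uU_j}+\frac{2d^2\om^2}{U_j}.
\]

Thus $\Phi_j=\sum_{i\le j}\om_i^2+2L_j^2/U_j+o_p(\Phi)$ uniformly up to the stopping time. So w.h.p. the extra stopping does not occur, and $\|\wt A_m\|_F\sim_p\si$.

Next, $\E\|\diag W\|_F^2\le C\sum_t|Re_t|^2|Fe_t|^2\le C\ep^2x^2$, where $e_t$ are the coordinate vectors. By \eqref{eq:dA}, the increments of $\diag\wt A_j$ are $\cN(x)$. By \eqref{eq:sums}, $\sum x^2\le C\si^2$, and then $\sum\sqrt\ep\,bx=o(\si)$ by Cauchy--Schwarz. Hence $\|\diag\wt A_m\|_F=o_p(\si)$.

Finally, by \eqref{eq:p1} and \eqref{eq:p2}, the increments of $\tr\wt A_j$ are $\cM(b\sqrt\ep)+\cR(b^2\sqrt\ep)$. Both $\sum b^2\le L/U$ and $(\sum b^2)^{1/2}\le(\sum\om_j^2/U)^{1/2}$ are at most $\sqrt U\si$. So $\tr\wt A_m=o_p(\sqrt U\si)$. The identity
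\[
A=\frac{(\tr R_m)\wt A_m-(\tr\wt A_m)R_m}{U\tr R_m^2}
\]
now gives $\|A-\wt A_m\|_F=o_p(\si)$, and (b) follows.

\medskip\noindent\emph{Step 5: proof of (c).} Define $X_0=0$ and
\[
\wt X=(I+\de R)^{-1}X_{j-1},\qquad f=\wt X^\top\ze+\theta^{-1/2}c,\qquad X_j=\wt X+\ga S\ze f^\top .
\]
By Step 1, $X_m=X$ w.h.p. With $f'=\wt X^\top S\ze$,
\[
X_j^\top X_j=\wt X^\top\wt X+\ga(ff'^\top+f'f^\top)+\ga^2q_2ff^\top .
\]
Let $y_0=\|X_{j-1}\|_F$ and $y=y_0+\theta^{-1/2}|c|$. The $L^4$ norms of $|f|$ and $|f'|$ are at most $Cy$ and $C\ep y_0$. By \eqref{eq:gamma}, replacing $\ga$ by $\de$ and $\ga^2q_2$ by $b^2$ costs $\cR(b^2\ep y^2)$. Moreover,
\begin{gather*}
ff'^\top=\wt X^\top S\wt X+\cM(\ep yy_0),\qquad ff^\top=\wt X^\top\wt X+cc^\top/\theta+\cM(yy_0),\\
X_{j-1}^\top X_{j-1}=\wt X^\top\wt X+2\de\wt X^\top S\wt X+O(b^2\ep^2y_0^2).
\end{gather*}
Therefore
\[
X_j^\top X_j=(1+b^2)X_{j-1}^\top X_{j-1}+b^2cc^\top/\theta+\cM(b\ep yy_0)+\cR(b^2\ep y^2).
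\]
Multiply by $U_j=u(1-b^2)$ and use $ub^2/\theta=\om$. The increment of $U_jX_j^\top X_j$ is then $\om cc^\top+\cM(ub\ep yy_0)+\cR(ub^2\ep y^2)$.

Put $\Psi=\sum\om_j|c_j|^2$, and stop also when $U_j\|X_j\|_F^2>2\Psi$. Before stopping, $uy_0^2\le2\Psi$ and $ub^2y^2\le C(b^2\Psi+\om|c|^2)$. So the errors sum to $o_p(\Psi)$. As $\|\cdot\|_\star$ controls the trace, w.h.p. the extra stopping does not occur. This proves (c).

\medskip\noindent\emph{Step 6: proof of (d).} From now on $R=(\mu I-G)^{-1}$ again. Let $\kappa=c/(V/U+\max d_j)$ with $c$ a small constant. Then $\kappa\sqrt U\to\infty$. Replacing $\theta_j$ by $(1+\kappa)\theta_j$ turns $d_j$ into $d_j(1+\kappa)/(1-\kappa d_j)\le2d_j$, and reduces $U$ by at most $C\kappa L\le U/2$. So (a) applies to $(1+\kappa)G$. It gives, w.h.p., a point $\mu'>\|G\|$ with
\[
\tr(\mu'I-G)^{-1}=1+\kappa+o_p(U^{-1/2}),\qquad\tr(\mu'I-G)^{-2}\le C/U .
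\]
Comparing with $\tr R$ gives $\kappa/2\le C(\mu-\mu')/U$. Hence w.h.p.
\begin{equation}\label{eq:normR}
\|R\|\le(\mu-\mu')^{-1}\le C(V/U^2+\max d_j/U).
\end{equation}

Suppose that $U\si\to\infty$. Since $\eta\le U^{-1/2}+\si$, we have w.h.p.
\[
\|A\|\le C(U\|R\|^2+1/U)\le C(\max\om_j/U+\si^2+1/U).
\]
This proves (d), because $\max\om_j/U\le\si\to0$.

Suppose that $U\si=O(1)$. Then $U\sim V\sim T$, and \eqref{eq:normR} gives $\|R\|\le C/T$. By \eqref{eq:A}, $A=R(G-\bar gI)R$, where $\bar g$ is a weighted average of the eigenvalues of $G$. As $\E G$ is a multiple of $I$, we get $\|A\|\le CT^{-2}\|G-\E G\|$. The diagonal of $G-\E G$ has expected squared Frobenius norm at most $CT\sum\theta_j^2$. Its off-diagonal part $O$ satisfies
\[
\E\tr O^4\le T^4\sum\theta_j^4+CT^3\Big(\sum\theta_j^2\Big)^2 .
\]
Indeed, a cycle on four distinct indices contributes $\sum\theta_j^4$, and each of the other $O(T^3)$ cycles contributes at most $\max\E O_{st}^4\le C(\sum\theta_j^2)^2$. Since $\theta_j\le\om_j$, (d) follows. \qed

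\subsection*{B. Proof of Proposition \ref{p:all}}

Fix $n>k$. Apply Proposition \ref{p:tail} to the indices $j>n$, and mark the resulting objects, except $\mu$, with a star. Let $\mathcal I=\{j\le n:j\ne k\}$, $Z=(\ze_j)_{j\in\mathcal I}$ and $P=\sum_{\mathcal I}v_jv_j^\top$. Since $|d_j|\le\eta^{1/3}\sqrt U$,
\[
U_*\sim U,\qquad\si_*^2+\sum_{\mathcal I}\om_j^2/U^2\sim\si^2,\qquad T+\sum_{j>n}d_j\sim T+\sum_{j\ne k}d_j=U(1+\tr\Th).
\]
Also $\|R_*\|\le(\tr R_*^3)^{1/3}\le(1+o_p(1))\eta^{1/3}/\sqrt U$. By \eqref{eq:mom},
\[
\Gamma:=\diag(\theta_j^{-1})_{\mathcal I}-Z^\top R_*Z=\diag(d_j^{-1})_{\mathcal I}+O_p(U^{-1/2}),\qquad UZ^\top R_*^2Z=I+o_p(1).
\]
So $\Gamma^{-1}=(I+o_p(1))\diag(d_j)$, and w.h.p. $\Gamma$ has exactly $k-1$ negative eigenvalues. The matrices $\Gamma$ and $\mu I-G$ are the two Schur complements in a block matrix whose diagonal blocks, $\mu I-G_*$ and $\diag(\theta_j^{-1})$, are positive definite. Hence they have the same number of negative eigenvalues. By the Woodbury formula,
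\[
R=R_*J=J^\top R_*,\qquad J=I+ZW,\qquad W=\Gamma^{-1}Z^\top R_*,\qquad\|W\|=o_p(1).
\]
The difference $R-R_*$ has bounded rank and norm at most $(1+o_p(1))\eta^{1/3}/\sqrt U$. This proves (a).

From $RZ=R_*Z\Gamma^{-1}\diag(\theta_j^{-1})$ we obtain
\begin{equation}\label{eq:head}
H^\top v_j=\pm\sqrt{\om_j}\,\big(R_*\ze_j+o_p(U^{-1/2})\big),\qquad j\in\mathcal I,
\end{equation}
with the error measured in Euclidean norm. Let $Q$ be deterministic and $c_j=Q^\top v_j$, and let $X$ be as in Proposition \ref{p:tail}(c). Then $H^\top Q=J^\top X+\sum_{\mathcal I}H^\top v_jc_j^\top$. As $Z$ is independent of $(X,R_*)$,
\[
\|J^\top X-X\|_F=o_p(\|X\|_F),\qquad|X^\top R_*\ze_j|=o_p(\|X\|_F/\sqrt U).
\]
Expanding $Q^\top HH^\top Q$ gives (b) for deterministic $Q$. It holds along every sequence of such matrices, hence uniformly in $Q$, and hence for independent random $Q$. Taking $Q=P$ gives $\|P(HH^\top-\Th)P\|_F=o_p(\si)$.

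Next, $RGR=J^\top R_*G_*R_*J+H^\top PH$ and $J^\top R_*^2J=R^2$. By \eqref{eq:A},
\[
A=A'-\frac{\tr A'}{\tr R^2}R^2,\qquad A'=J^\top A_*J+H^\top PH .
\]
Since $\tr A_*=0$, both $A_*Z$ and $Z^\top A_*Z$ have norm $O_p(\si)$. So $J^\top A_*J-A_*$ has bounded rank and norm $o_p(\si)$. Also $\tr A'=O_p(\si)$ and $\|R^2\|_F/\tr R^2=o_p(1)$. Therefore
\begin{equation}\label{eq:split}
\|A-A_*-H^\top PH\|_F=o_p(\si).
\end{equation}
For $j\in\mathcal I$ we have $|A_*R_*\ze_j|=o_p(\si/\sqrt U)$. Thus \eqref{eq:head} and \eqref{eq:split} give $\|A\|_F^2=\si_*^2+\sum_{\mathcal I}\om_j^2/U^2+o_p(\si^2)\sim_p\si^2$. Further,
\[
\sum_t(R_*\ze_j)_t^4=O_p\Big(\sum_t|R_*e_t|^4\Big)=o_p(U^{-2}).
\]
Hence $\|\diag(H^\top PH)\|_F=o_p(\si)$, and then $\|\diag A\|_F=o_p(\si)$.

Everything so far holds for each fixed $n$, so it also holds when $n\to\infty$ slowly enough. Make such a choice. The sequence $(\om_j)_{j>k}$ is nonincreasing, so
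\[
\|(I-P)\Th\|=\max_{j>n}\om_j/U\le\si/\sqrt{n-k}=o(\si).
\]
Proposition \ref{p:tail}(d), applied with this growing $n$, gives $\|A_*\|=o_p(\si)$. With \eqref{eq:split}, this completes (c). \qed

\subsection*{C. Proof of Proposition \ref{p:exp}}

As in \cite{Paul}, we condition on $B$ and solve the eigenvalue equation. Let $f(x)=\xi^\top(xI-G)^{-1}\xi$. Then $f(\mu)=1+O_p(U^{-1/2})$. On the interval $|x-\mu|\le1/(2\|R\|)$, whose length is much larger than $\sqrt U$, we have $-f'(x)\ge\frac49|R\xi|^2\sim_p4/(9U)$. So $f(\ell)=1$ for some $\ell=\mu+O_p(\sqrt U)$ in this interval. This $\ell$ is an eigenvalue of $K=G+\xi\xi^\top$. By interlacing and Proposition \ref{p:all}(a), it is simple and equals $\wh\lam_k$.

Write $R_\ell=(\ell I-G)^{-1}=RE$, where $E=(I+(\ell-\mu)R)^{-1}$. The unit eigenvector of $K$ is $u=R_\ell\xi/|R_\ell\xi|$, and $YR_\ell\xi/\sqrt T=v_k+HE\xi$. Thus
\[
h=HE\xi,\qquad a^2=\ell|R_\ell\xi|^2 .
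\]
We have $\|E-I\|=o_p(1)$, $\|E-I\|_F=O_p(1)$ and $\tr R_\ell=1+o_p(1)$. Both $|R_\ell\xi|^2$ and $\kappa:=\tr R_\ell^2/\tr R_\ell$ are $\sim_p1/U$.

For $r=1,2$, write $E^r=I-r(\ell-\mu)R+E_rR^2$, where $\|E_r\|=O_p(U)$. Both $\|R^2\|_F$ and $|R^2\xi|$ are $o_p(1/U)$. Hence, for every $F$ such that $(F,B)$ is independent of $\xi$,
\begin{equation}\label{eq:E}
\begin{gathered}
|F(E-I)\xi|=o_p(\|F\|_F),\qquad|Fu|=o_p(\|F\|_F),\\
\xi^\top AE^2\xi-\tr(AE^2)=\xi^\top A\xi+o_p(\si).
\end{gathered}
\end{equation}

Let $A_\ell=A(R_\ell)=R_\ell^2/\kappa-R_\ell$. By \eqref{eq:A},
\[
A_\ell=AE^2-\tr(AE^2)\,R_\ell^2/\tr R_\ell^2,\qquad\tr(AE^2)=\tr\big(A(E^2-I)\big)=O_p(\si).
\]
It follows that $\|A_\ell-A\|_F=o_p(\si)$, $|A_\ell\xi|=O_p(\si)$ and $|A_\ell u|=o_p(\si)$. It also follows that
\begin{equation}\label{eq:a}
\frac{a^2}{\ell\kappa}-1=\xi^\top A_\ell\xi=\xi^\top A\xi+o_p(\si).
\end{equation}

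We turn to $\wh R$. Since $f(\ell)=1$, direct multiplication gives $(\ell I-K)R_\ell(\ell I-K)=\ell I-K$. Therefore
\[
\wh R=\Pi R_\ell\Pi,\qquad\Pi=I-uu^\top .
\]
In particular $\tr\wh R=1+o_p(1)$. Put $\varrho=\Pi R_\ell u$. Then
\[
\varrho=\Pi(R_\ell-\kappa I)u=\kappa\,\Pi A_\ell\xi/|R_\ell\xi|,\qquad|\varrho|=O_p(\si/\sqrt U).
\]
Now $\wh R^2/\kappa-\wh R=\Pi A_\ell\Pi-\varrho\varrho^\top/\kappa$. This differs from $A_\ell$ by a matrix of rank at most three and norm $o_p(\si)$. Taking traces gives $\tr\wh R^2/\tr\wh R=\kappa(1+o_p(\si))$. Hence $\|\wh A-A\|_F=o_p(\si)$ and $\wh a^2=\ell\kappa(1+o_p(\si))$. With \eqref{eq:a}, this proves (b).

Part (a) follows from $\ell\kappa\sim_p\mu/U$, $\tr\wh R^2\sim_p1/U$ and $\|\wh R\|\le(1+o_p(1))\|R\|$.

For (c), the bounds on $H^\top Q$, $Q^\top H\xi$ and $Q^\top(h-H\xi)$ follow from Proposition \ref{p:all}(b) and \eqref{eq:E}. Since $\xi^\top R_\ell\Pi=0$,
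\[
Y\wh R/\sqrt T=HE\Pi-(v_k+h)\varrho^\top/|R_\ell\xi| .
\]
Here $|\varrho|/|R_\ell\xi|=O_p(\si)$ and $|Q^\top h|=O_p(s_Q)$. By \eqref{eq:E}, $\|\Pi EH^\top Q-H^\top Q\|_F=o_p(s_Q)$. This gives the last bound. \qed

\subsection*{D. Proof of Lemma \ref{l:law}}

Take $s=1$. Along a subsequence, the quantities assumed to converge in probability converge almost surely, and the ordered eigenvalues of $\Th$ converge to limits $\nu_1\ge\nu_2\ge\cdots$. Let $\cL_\infty$ be the law of
\[
\sum_j\nu_j(g_j^2-1)+\Big(2-2\sum_j\nu_j^2\Big)^{1/2}g_0 .
\]
It is continuous and is determined by its moments. The cumulants of $\cL(\Th,\tau^2)$ are $0$, $2$, and $2^{r-1}(r-1)!\tr\Th^r$ for $r\ge3$. The $j$th eigenvalue of $\Th$ is at most $j^{-1/2}$, so these cumulants converge to those of $\cL_\infty$.

For symmetric $F,F'$ and $r\ge3$,
\[
|\tr F^r-\tr F'^r|\le r\|F-F'\|\max(\|F\|_F,\|F'\|_F)^{r-1}.
\]
Apply this along the chain $\wh M$, $M$, $\cH^\top\cH$, and then to $\cH\cH^\top$ and $\Th$. It shows that $\tr\wh M^r$ and $\tr M^r$ equal $\tr\Th^r+o_p(1)$. So, almost surely along a further subsequence, the conditional laws of $g^\top\wh Mg$ and $g^\top Mg$ converge to $\cL_\infty$.

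Since $\tr M=0$ and $\|\diag M\|_F\to0$, the diagonal parts of $\xi^\top M\xi$ and $g^\top Mg$ tend to zero in conditional $L^2$. Also
\[
\max_t|Me_t|\le\|M-\cH^\top\cH\|+\|\cH\|\,\|\diag(\cH^\top\cH)\|^{1/2}\to0 .
\]
We now use the invariance principle \citep[Theorem 2.1]{MOO}. It concerns a multilinear polynomial of fixed degree and unit variance in independent standardized variables with bounded third absolute moments. If the sum of the squared coefficients involving any one variable tends to zero uniformly, then the Kolmogorov distance to the same polynomial in standard normal variables tends to zero. Applied to the off-diagonal part, it shows that $\xi^\top M\xi$ converges to $\cL_\infty$. As $\cL_\infty$ is continuous, the theorems of Slutsky and P\'olya finish the proof. \qed

\section*{S3. Proofs of Theorems \ref{thm:one} and \ref{thm:two}}

\begin{proof}[Proof of Theorem \ref{thm:one}]
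By Proposition \ref{p:exp}, $\wh a^2\sim_p1+\tr\Th$ and
\[
1-\wh a^2\langle\wh v_k,v_k\rangle^2=1-\wh a^2/a^2=\xi^\top A\xi+o_p(\si).
\]
By Proposition \ref{p:all}(c), Lemma \ref{l:law} applies with $M=A$ and $\cH=PH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Put
\[
\xi=\begin{pmatrix}\xi_1\\\xi_2\end{pmatrix},\qquad M=\begin{pmatrix}A_1&-H_1^\top H_2\\-H_2^\top H_1&A_2\end{pmatrix},\qquad\cH=(P_1H_1,\ -P_2H_2).
\]
We check the conditions of Lemma \ref{l:law} with $\Th=\Th_1+\Th_2$ and $\tau^2=\tau_1^2+\tau_2^2$. Here $s\asymp\bar\si$. The null hypothesis is not used until the last paragraph.

Let $O$ be deterministic with $\|O\|\le2$, and put $W=\Th_1^{1/2}O\Th_2^{1/2}$. Then $\|W\|_F\le2\bar\si$. Apply Proposition \ref{p:all}(b) to sample 1 with $Q=OH_2$, and then to sample 2 with $Q=O^\top\Th_1^{1/2}$. This gives
\[
\|H_1^\top OH_2\|_F^2=\|W\|_F^2+o_p(\bar\si^2),\qquad\|H_1^\top OH_2\|^2=\|W\|^2+o_p(\bar\si^2).
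\]
With $O=I$, we get $\|M\|_F^2=\si_1^2+\si_2^2+2\tr(\Th_1\Th_2)+o_p(\bar\si^2)\sim_ps^2$. With $O=I-P_1P_2=(I-P_1)+P_1(I-P_2)$, we have $\|W\|=o(\bar\si)$, because $\|(I-P_i)\Th_i\|=o(\si_i)$. So the off-diagonal blocks of $M-\cH^\top\cH$ have spectral norm $o_p(\bar\si)$. The remaining conditions on $M$ and $\cH$ follow from Proposition \ref{p:all}(c) and $\cH\cH^\top=\sum_iP_iH_iH_i^\top P_i$.

Apply Proposition \ref{p:exp}(c) with deterministic $Q$. It shows that
\[
\|\Th_1^{1/2}\wh H_2\|_F,\qquad|\Th_1^{1/2}h_2|,\qquad\|\Th_2^{1/2}H_1\|_F,\qquad|\Th_2^{1/2}H_1\xi_1|
\]
are $O_p(\bar\si)$, and that $|\wh H_2^\top v_k^{(1)}|$ and $|H_1^\top v_k^{(2)}|$ are $o_p(1)$. Apply it again, to sample 1 with $Q=\wh H_2$ and $Q=h_2$, and to sample 2 with $Q=H_1$ and $Q=H_1\xi_1$. We obtain
\begin{equation}\label{eq:cross}
\|\wh H_1^\top\wh H_2-H_1^\top H_2\|_F=o_p(\bar\si),\qquad h_1^\top h_2=\xi_1^\top H_1^\top H_2\xi_2+o_p(\bar\si)=O_p(\bar\si).
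\end{equation}
With Proposition \ref{p:exp}(b), this gives $\|\wh M-M\|_F=o_p(\bar\si)$.

Choose signs so that $\langle v_k^{(1)},v_k^{(2)}\rangle\ge0$, and put $w=v_k^{(1)}-v_k^{(2)}$. Then $|w|^2=\Delta_k$. Proposition \ref{p:exp}(b) gives
\begin{equation}\label{eq:D}
D_k=2-\big(2-\xi_1^\top A_1\xi_1-\xi_2^\top A_2\xi_2+o_p(\bar\si)\big)\,\Big|1-\frac{\Delta_k}2+w^\top(h_2-h_1)+h_1^\top h_2\Big| .
\end{equation}
Under $H_0^{(k)}$ we have $w=0$. Since $\bar\si\to0$, \eqref{eq:cross} and \eqref{eq:D} give $D_k=\xi^\top M\xi+o_p(\bar\si)$. Lemma \ref{l:law} now yields both approximations. The approximating law is continuous, so $P(D_k>\wh c_\alpha)\to\alpha$.
\end{proof}

\section*{S4. Proofs of Theorems \ref{thm:sharp} and \ref{thm:unif}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Part (a) is contained in Proposition \ref{p:exp}. For (b), fix any sequence $m\to\infty$. It suffices to show that $\wh n\le m$ w.h.p. Put $w_j=T/\lam_j$, so that $K=Y^\top Y/T=\sum_j\ze_j\ze_j^\top/w_j$. The scale of $\Sigma$ will be chosen below.

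\emph{A deterministic bound.} Suppose that $K-G'$ is positive semidefinite of rank at most $k+1$, that $\mu>\|G'\|$, and that $\wh\lam_k$ and one of its neighbours lie within $\rho$ of $\mu$. Then
\begin{equation}\label{eq:nhat}
\wh n\le k+9\rho^2\tr(\mu I-G')^{-2}.
\end{equation}
To see this, let $\Delta=\min_{j\ne k}|\wh\lam_k-\wh\lam_j|\le2\rho$, and assume $\Delta>0$. For $j\ne k$,
\[
\frac{\Delta}{|\wh\lam_k-\wh\lam_j|}\le\frac{\Delta+\rho}{|\wh\lam_k-\wh\lam_j|+\rho}\le\frac{3\rho}{|\mu-\wh\lam_j|}.
\]
For $j>k+1$, $\wh\lam_j$ is at most the $(j-k-1)$th eigenvalue of $G'$. For the other $k$ indices, the left side is at most one. Summing the squares gives \eqref{eq:nhat}.

\emph{Normalization.} For $0<w<w_k$ let
\[
\phi(w)=\frac T{w^2}-\sum_{j\ge k}\frac1{(w_j-w)^2},\qquad\psi(w)=-\frac{\phi'(w)}2=\frac T{w^3}+\sum_{j\ge k}\frac1{(w_j-w)^3}.
\]
The weights $\theta_j=w/w_j$, $j\ge k$, have $U=w^2\phi(w)$ and $V=w^3\psi(w)$. Put $G'=\sum_{j\ge k}\ze_j\ze_j^\top/w_j$. If $\phi(w)>0$ and $\psi(w)/\phi(w)^{3/2}\to0$, Proposition \ref{p:tail}(a) gives, w.h.p., a point $\mu>\|G'\|$ such that $R=(\mu I-G')^{-1}$ satisfies
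\begin{equation}\label{eq:probe}
\tr R=w+o_p(\phi(w)^{-1/2}),\qquad\tr R^2\sim_p1/\phi(w),\qquad\|R\|^2=o_p(1/\phi(w)).
\end{equation}

The ratio $\psi/\phi^{3/2}$ tends to $T^{-1/2}$ as $w\to0$, and to infinity at the zero of $\phi$. So it equals one at some $w^*$. Rescale $\Sigma$ so that $\phi(w^*)=\psi(w^*)=1$. Then $w^*\ge T^{1/3}$. Put $t_j=w_j-w^*$. For $0\le y'\le y\le T^{1/4}$ and large $T$, we have $\psi(w^*-y)\le2\psi(w^*-y')$. Hence
\begin{equation}\label{eq:phi}
\psi(w^*-y)\le2,\qquad1+y\,\psi(w^*-y)\le\phi(w^*-y)\le1+4y .
\end{equation}
Along a subsequence, $\phi(w^*-y)\to\phi_\infty(y)$ for every positive integer $y$, and each $t_j$ with $j\le k+1$ converges in $[-\infty,\infty]$. If $\Sigma$ has rank $k$, read $t_{k+1}=\infty$ and omit that index below.

\emph{Case 1: $\phi_\infty$ is unbounded.} By a diagonal argument, there are slowly growing $1\le y_1<y_2$ such that $\phi_i=\phi(w^*-y_i)$ satisfy
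\[
\phi_1\to\infty,\qquad\phi_2\ge4\phi_1,\qquad y_2^2\phi_1=o(m).
\]
By \eqref{eq:phi}, \eqref{eq:probe} applies at both points. Call the results $\mu_i$ and $R_i$. W.h.p., $\mu_1<\mu_2$ and $\tr R_1-\tr R_2\le y_2$. Let $r$ be the $(k+1)$th largest eigenvalue of $R_1$. Comparing the eigenvalues of $R_1$ and $R_2$ one by one gives
\[
\frac{3/4-o_p(1)}{\phi_1}\le\tr R_1^2-\tr R_2^2\le k\|R_1\|^2+2ry_2 .
\]
So $1/r\le\rho:=4y_2\phi_1$ w.h.p. By interlacing, $\mu_1-\rho\le\wh\lam_{k+1}\le\wh\lam_k\le\|G'\|<\mu_1$. Now \eqref{eq:nhat} gives $\wh n=O_p(y_2^2\phi_1)=o_p(m)$.

\emph{Case 2: $\phi_\infty$ is bounded.} Let $\mathcal J$ be the set of $j\le k+1$ for which $t_j$ stays bounded. It is a set of consecutive integers. Choose $y\to\infty$ so slowly that $\phi(w^*-y)=O(1)$, $y^2=o(m)$, and $y=o(|t_j|)$ for all $j\le k+1$ outside $\mathcal J$. By \eqref{eq:phi}, $\psi(w^*-y)\to0$. If $i\in\{k,k+1\}$ and $t_i\to\infty$, then
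\begin{equation}\label{eq:psi}
\frac T{w^{*3}}+\sum_{j\ge i}t_j^{-3}\le8\psi(w^*-y)\to0 .
\end{equation}
For $i=k$ this contradicts $\psi(w^*)=1$. So $k\in\mathcal J$.

Suppose that $\mathcal J=\{k\}$, so that \eqref{eq:psi} holds with $i=k+1$. The function $T/w^2-\sum_{j>k}(w_j-w)^{-2}$ is at least one at $w^*$. Its derivative is $o(1)$ on $[w^*,w_k]$, an interval of bounded length. Also $w_k-w_j\to\infty$ for $j<k$. Since $d_j=w_k/(w_j-w_k)$, the quantities in \eqref{eq:UV} satisfy $U/w_k^2\ge1-o(1)$ and $V/w_k^3\to0$. Then $\eta\to0$, contrary to the hypothesis. So $\mathcal J$ contains $k$ and a neighbour of $k$.

Now take $w=w^*-y$, and redefine $G'=\sum_{j>k+1}\ze_j\ze_j^\top/w_j$. Removing the indices $k$ and $k+1$ changes $\phi(w)$ by $o(1)$ and decreases $\psi(w)$. So \eqref{eq:probe} holds for this $G'$, with $\phi(w)\asymp1$. For $Z=(\ze_1,\ldots,\ze_{k+1})$,
\[
\Gamma:=\diag(w_j)-Z^\top RZ=\diag(t_j+y)+O_p(1),\qquad\phi(w)Z^\top R^2Z=I+o_p(1).
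\]
W.h.p., $\Gamma$ is invertible, has exactly $\min\mathcal J-1$ negative eigenvalues, and has $|\mathcal J|$ eigenvalues in $[y/2,2y]$. As in the proof of Proposition \ref{p:all}, exactly $\min\mathcal J-1$ eigenvalues of $K$ exceed $\mu$. Moreover,
\[
(\mu I-K)^{-1}=R+RZ\Gamma^{-1}Z^\top R\succeq RZ\Gamma^{-1}Z^\top R ,
\]
so $(\mu I-K)^{-1}$ has at least $|\mathcal J|$ eigenvalues larger than $c/y$. Hence $\wh\lam_j\in[\mu-y/c,\mu)$ for all $j\in\mathcal J$. By \eqref{eq:nhat}, $\wh n=O_p(y^2)=o_p(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
Take any sequence of null models with $T_{\min}\to\infty$, and a subsequence along which $\eta_1$ and $\eta_2$ converge in $[0,\infty]$. If both limits are zero, the rejection probability is at most $\alpha+o(1)$ by Theorem \ref{thm:two}. Otherwise it tends to zero by Theorem \ref{thm:sharp}(b). This proves the uniform bound. The last assertion follows from Theorem \ref{thm:sharp}(a).
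\end{proof}

\section*{S5. Proof of Theorem \ref{thm:power}}

(a) In \eqref{eq:D}, Proposition \ref{p:exp}(c) gives $w^\top h_i=O_p(|\Th_i^{1/2}w|)=O_p(\sqrt{\Delta_k\bar\si})$. The other random terms are $O_p(\bar\si)$. This gives the expansion of $D_k$. The proof of Theorem \ref{thm:two} shows, without using the null hypothesis, that $\|\wh M\|_F=O_p(\bar\si)$. As $\tr\wh M=0$, Chebyshev's inequality gives $\wh c_\alpha=O_p(\bar\si)$.

(b) We use a mixture over random signs, as in \cite{IS}. Assume $\si_1\ge\si_2$. We change only the first population, drop its index, and scale it so that $\lam_k=1$. Put $\Omega^2=\sum_{j\ne k}\om_j^2$. Since $L^2\le T\Omega^2$ and $U\asymp T$, we have $\bar\si\asymp\Omega/T$. Let $c_j^2=\rho\,\om_j/\Omega^2$. Then
\begin{equation}\label{eq:c}
\sum\om_jc_j^2=\rho,\qquad T^2\sum c_j^4\to0,\qquad\sum|d_j|c_j^2\le\rho\sqrt T/\Omega=o(T^{-1/2}).
\end{equation}
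For signs $\varsigma_j=\pm1$, define
\[
f=v_k+\sum_{j\ne k}\varsigma_jc_j\sqrt{\lam_j}\,v_j,\qquad\Sigma_\varsigma=ff^\top+\sum_{j\ne k}\lam_jv_jv_j^\top .
\]

A sample from $\Sigma_\varsigma$ is obtained from a null sample by replacing $\ze_j$ with $\ze_j+\varsigma_jc_j\xi$ for $j\ne k$. Given $\xi$, the likelihood ratio of the uniform mixture over $\varsigma$ has second moment
\[
\prod_j\cosh(c_j^2|\xi|^2)\le\exp\Big(\frac{|\xi|^4}2\sum_jc_j^4\Big)=1+o_p(1).
\]
The law of $\xi$ is unchanged. So the total variation distance between the mixture and the null tends to zero, which gives the bound on power.

It remains to identify the $k$th eigenvector of $\Sigma_\varsigma$. For $|x-1|\le T^{-1/2}$,
\[
\frac{x-\lam_j}{1-\lam_j}=1+(x-1)(1+d_j)=1+o(1)
\]
uniformly in $j$. By \eqref{eq:c}, the eigenvalue equation $1/x+\sum_j\lam_jc_j^2/(x-\lam_j)=1$ has a root $x$ in this range. By interlacing, $x$ is the $k$th eigenvalue of $\Sigma_\varsigma$ and is simple. Its eigenvector is proportional to
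\[
v_k+\sum_{j\ne k}\frac{x\,\varsigma_jc_j\sqrt{\lam_j}}{x-\lam_j}\,v_j .
\]
The sum has squared norm $(1+o(1))\rho$, so $\Delta_k=(1+o(1))\rho$.

Interlacing also shows that the $j$th eigenvalue of $\Sigma_\varsigma$ is at least $\lam_j$ for $j<k$, and at most $\lam_j$ for $j>k$. So each $|d_j|$ grows by a factor of at most $1+o(1)$. Assumption A and $\liminf U/T>0$ are therefore preserved, uniformly in $\varsigma$. \qed

\end{document}
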